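\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{palatino}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zl}{\ZZ_{(2)}}
\newcommand{\MGL}{\mathsf{MGL}}
\newcommand{\BPn}[1]{\mathsf{BP}\langle {#1} \rangle}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Eh}{\widehat{\mathsf{E}}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\MZ}{\mathsf{M}\ZZ}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
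\newcommand{\limone}{{\lim_k}^1\,}

\begin{document}

\title[The Hasse principle for Brown-Peterson spectra]{The Hasse principle for motivic Brown-Peterson spectra over the rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the $2$-local motivic truncated Brown-Peterson spectra $\BPn{n}$, $0\le n\le\infty$, satisfy the Hasse principle over $\QQ$ formulated by Ormsby and {\O}stv{\ae}r. The proof computes no differentials. The principle was originally asserted for the $2$-completions of these spectra, and we show that it is false in that form. We determine the kernel of the $2$-complete Hasse map in every degree, and we rederive the bigraded homotopy groups of $2$-complete $\BPn{n}$ over $\QQ$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

A motivic spectrum $\G$ over $\QQ$ has homotopy groups $\pi_{a+b\alpha}\G_F$ over every field $F$ of characteristic zero, represented by the spheres $(S^1)^{\wedge a}\wedge\mathbb{G}_m^{\wedge b}$. Restriction to the real and $\ell$-adic completions of $\QQ$ defines the \emph{Hasse map}
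\[
  \lambda\colon \pi_\star\G_\QQ\to\prod_v\pi_\star\G_{\QQ_v}.
\]
Following Ormsby and {\O}stv{\ae}r \cite{OO}, we say that $\G$ satisfies the \emph{motivic Hasse principle} if $\lambda$ is injective.

The main theorem of \cite{OO} asserts this principle for the truncations $\BPn{n}$, $0\le n\le\infty$, of the motivic Brown-Peterson spectrum at the prime $2$ \cite{HuKriz,Vezzosi}. These spectra interpolate between motivic cohomology, connective algebraic $K$-theory and algebraic cobordism. The argument given there runs Bockstein and Adams spectral sequences over $\QQ$ and over each completion, and compares them page by page.

The statement has two readings, and they behave differently. For the $2$-local spectra $\BPn{n}$ themselves it is true, and Theorem \ref{thm:Hasse} proves it for all $n$ and in all degrees. The $2$-adic place is not even needed. However, a standing convention in \cite[\S3]{OO} replaces every spectrum by its $2$-completion, and \emph{under that convention the statement is false for every $n$}. For example, the symbol $\{-1,-1,-1\}$ is the element of order two in $K_3(\QQ)=\ZZ/48$, but it vanishes in the $2$-complete $K$-theory of every $\QQ_v$. In place of the $2$-complete statement we therefore prove Theorem \ref{thm:kernel}, which identifies the kernel exactly. The same method gives the homotopy groups of $2$-complete $\BPn{n}$ over $\QQ$ (Theorem \ref{thm:coeff}), the other principal result of \cite{OO}.

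The proof of the Hasse principle runs as follows. A class that is trivial at the odd primes extends over $\ZZ[1/2]$. Restrict it from there to the field of real algebraic numbers, and consider the fiber of this restriction. Modulo $2$ the fiber is concentrated in odd degrees, and rationally it is concentrated in even degrees. Its homotopy groups are therefore divisible. They map to finitely generated groups, hence by zero, and so the restriction is injective.

This argument needs neither the Steenrod algebra nor the homotopy groups of $\BPn{n}$ over any completion. Like \cite{OO}, it uses the Milnor conjecture, the Hopkins-Morel isomorphism and the mod $2$ Milnor $K$-theory of $\QQ$. Since we do not complete, we also use the classical theorems of Borel and Quillen on the $K$-theory of number rings.

Comparison with the real place is an established method. Rognes and Weibel \cite{RW} used it for $K$-theory. Kylling \cite{Kylling} used it to compute the algebraic cobordism of number fields, by importing slice differentials from $\RR$. The simple mod $2$ structure of $\ZZ[1/2]$ underlies the \'etale model of Dwyer and Friedlander \cite{DF} and its motivic refinement by Bachmann and {\O}stv{\ae}r \cite{BO}. The latter describes the $2$-completion of our fiber in terms of $\FF_3$ and $\CC$. These two motivic papers are the closest to ours, although we do not rely on their theorems. What we add is the divisibility argument, which takes the place of the differentials. The $\lim^1$ phenomenon in Theorem \ref{thm:kernel} was found by Kylling and Wilson \cite{KW} in their study of the Adams spectral sequence.

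The paper is arranged as follows. Section \ref{sec:slices} sets up the slice filtration and states the results we quote. Section \ref{sec:real} compares $\ZZ[1/2]$ with the real place, and Section \ref{sec:Hasse} completes the proof of the Hasse principle. Section \ref{sec:complete}, on which that proof does not depend, treats the $2$-completions. References to numbered statements of \cite{OO} follow the arXiv version.

\section{Slices for $\BPn{n}$}\label{sec:slices}

\subsection{The slice filtration}

Put $S=\Spec\ZZ[1/2]$, and let $X$ stand for $S$ or a field of characteristic zero. Let $L$ be the $2$-local Lazard ring, with polynomial generators $x_i$ of degree $i$ chosen so that $x_{2^j-1}=v_j$. Fix $0\le n\le\infty$. We use the standard model \cite{Hoyois,LT}
\[
  \E=\BPn{n}=\MGL_{(2)}/(x_i : x_i\notin\{v_1,\dots,v_n\}),
\]
which is defined over $S$ and commutes with base change. The degree $q$ part $R_q$ of the ring $R=\Zl[v_1,\dots,v_n]$ is free of finite rank.

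Write $f_q$ and $s_q$ for the effective covers and slices. The following consequences of the Hopkins-Morel isomorphism are due to Hoyois \cite{Hoyois} and Spitzweck \cite[Theorem 4.7]{SpRel}, \cite[\S\S3, 5, 7]{SpMGL}.

\begin{thm}\label{thm:MGL}
The following hold over $S$.
\begin{enumerate}
\item[(a)] $s_q\MGL_{(2)}\cong\Sigma^{q(1+\alpha)}\MZ_{(2)}\otimes L_q$, compatibly with multiplication by the $x_i$.
\item[(b)] $f_q\MGL_{(2)}$ is a homotopy colimit of spectra $\Sigma^{i(1+\alpha)}\MGL_{(2)}$ with $i\ge q$.
\item[(c)] $\pi_{a+b\alpha}(\MGL_{(2)})_X=0$ for $a<-1$.
\end{enumerate}
\end{thm}

For $g\colon X\to S$ put $\G^X=g_*g^*\G$, so that $\pi_\star\G^X=\pi_\star\G_X$. Let $\Gamma$ be one of the functors $\G\mapsto\G^X$, or the fiber or cofiber of a restriction map between two of them. For $A=\Zl$, $\ZZ/2^k$ or $\ZZ_2$, let $\Gamma(\G;A)$ denote $\Gamma(\G)$, its reduction modulo $2^k$, or its $2$-completion. Define
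\[
  H^p_\Gamma(A(t))=\pi_{t(1-\alpha)-p}\,\Gamma(\MZ_{(2)};A).
\]
When $\Gamma=(-)^X$ this is the motivic cohomology group $H^p(X,A(t))$.

Call a degree $a+b\alpha$ \emph{even} or \emph{odd} according to the parity of $a+b$. The even degrees are those of the form
\[
  \gamma(q,t)=q(1+\alpha)+t(1-\alpha).
\]

\begin{prop}\label{prop:ss}
There is a spectral sequence, natural in $\Gamma$ and $A$,
\[
  H^p_\Gamma(A(t))\otimes R_q\Longrightarrow\pi_{\gamma(q,t)-p}\,\Gamma(\E;A),
\]
in which $d_r$ raises $(p,q,t)$ by $(2r+1,r,r)$ for $r\ge1$. The filtration on each homotopy group is finite. In particular, even degrees involve only even $p$, and odd degrees only odd $p$.
\end{prop}

\begin{proof}
The functors $f_q$ and $s_q$ are exact and commute with homotopy colimits. Since the $x_i$ form a regular sequence in $L$, Theorem \ref{thm:MGL}(a) gives $s_q\E\cong\Sigma^{q(1+\alpha)}\MZ_{(2)}\otimes R_q$. We apply $\Gamma(-;A)$ to the slice tower.

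To see finiteness, note that $\E$ is built by colimits from the spectra $\Sigma^{i(1+\alpha)}\MGL_{(2)}$ with $i\ge0$. So $f_q\E=\E$ for $q\le0$, and by (b) the spectrum $f_q\E$ is built by colimits from those with $i\ge q$. By (c), $\pi_{a+b\alpha}(f_q\E)_X=0$ for $a<q-1$. Hence $\pi_{a+b\alpha}\Gamma(f_q\E;A)=0$ for $a<q-2$.
\end{proof}

\subsection{Motivic cohomology}

Write $k^M_*$ for mod $2$ Milnor $K$-theory. Let $\rho=[-1]\in k^M_1$, and let $\tau$ generate $H^0(-,\ZZ/2(1))$. We quote the following standard results.

\begin{thm}\label{thm:inputs}\leavevmode
\begin{enumerate}
\item[(a)] \textup{(Voevodsky \cite{Voevodsky})} For a field $F$ of characteristic not $2$, the group $H^p(F,\ZZ/2^k(t))$ is the Galois cohomology group $H^p(F,\mu_{2^k}^{\otimes t})$ if $p\le t$, and is zero otherwise. Moreover $H^*(F,\ZZ/2(*))=k^M_*(F)[\tau]$.
\item[(b)] \textup{(Localization \cite{Levine,Geisser})} For $A=\Zl$ or $\ZZ/2^k$ there is a long exact sequence
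\[
 \cdots\to H^p(S,A(t))\to H^p(\QQ,A(t))\to\bigoplus_{\ell\text{ odd}}H^{p-1}(\FF_\ell,A(t-1))\to\cdots.
\]
For $A=\ZZ/2$ the residue map is $\tau$-linear and is given on $k^M_*(\QQ)$ by the tame symbols.
\item[(c)] \textup{(Milnor, Tate \cite[Example 1.8 and Appendix]{Milnor})} The map
\[
  k^M_*(\QQ)\to k^M_*(\RR)\oplus\bigoplus_{\ell\text{ odd}}k^M_{*-1}(\FF_\ell)
\]
is onto, and its only nonzero kernel element is $[2]\in k^M_1(\QQ)$.
\item[(d)] \textup{(Borel \cite{Borel})} If $F$ is a number field and $p$ is even, then $H^p(F,\Zl(t))$ is torsion unless $p=t=0$.
\item[(e)] \textup{(Quillen \cite{QuillenFF,QuillenFG}; see \cite{Kahn} for the motivic form)} The $\Zl$-modules $H^p(S,\Zl(t))$ are finitely generated. For odd $\ell$, the group $H^p(\FF_\ell,\Zl(t))$ is $\Zl$ if $p=t=0$, is $\Zl/(\ell^t-1)$ if $p=1\le t$, and is zero otherwise.
\end{enumerate}
\end{thm}

\section{Comparison with the real place}\label{sec:real}

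For a place $v$, let $\QQ_v^h$ be the field of algebraic numbers in $\QQ_v$. Thus $\QQ^h_\infty$ is real closed, and $\QQ^h_\ell$ is the fraction field of the henselization of $\ZZ_{(\ell)}$.

\begin{thm}\label{thm:real}
The map $\pi_\star\E_S\to\pi_\star\E_{\QQ^h_\infty}$ is injective.
\end{thm}

We study the fiber $\Phi(\G)=\fib(\G\to\G^{\QQ^h_\infty})$, starting with its motivic cohomology.

\begin{lemma}\label{lem:Phi}\leavevmode
\begin{enumerate}
\item[(a)] $H^p_\Phi(\ZZ/2(t))=0$ unless $p=1$ and $t>0$. In that case it is $\ZZ/2$, and its generator maps to $[2]\tau^{t-1}\ne0$ in $H^1(S,\ZZ/2(t))$.
\item[(b)] $H^p_\Phi(\Zl(t))$ is torsion for odd $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Theorem \ref{thm:inputs}(a)--(c) the mod $2$ residue map is onto, so its kernel is $H^*(S,\ZZ/2(*))$. By part (c) of that theorem, this kernel maps onto
\[
  k^M_*(\RR)[\tau]=H^*(\QQ^h_\infty,\ZZ/2(*))
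\]
with kernel $[2]\cdot\FF_2[\tau]$.

(b) Tensor with $\QQ$, and consider the restriction from $S$ to $\QQ^h_\infty$. In even degrees it is onto, since by Theorem \ref{thm:inputs}(d) the target vanishes unless $p=t=0$. In odd degrees it is injective. Indeed, restriction from $S$ to $\QQ$ is injective by Theorem \ref{thm:inputs}(b) and (e), and restriction from $\QQ$ to an algebraic extension is rationally injective by transfers. The long exact sequence for $\Phi$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Let $\gamma$ be even. By Proposition \ref{prop:ss} and Lemma \ref{lem:Phi}, the group $\pi_\gamma\Phi(\E;\ZZ/2)$ is zero and the group $\pi_{\gamma-1}\Phi(\E)$ is torsion. The first fact says that multiplication by $2$ is surjective on $\pi_\gamma\Phi(\E)$ and injective on $\pi_{\gamma-1}\Phi(\E)$. With the second, it gives $\pi_{\gamma-1}\Phi(\E)=0$. Thus every homotopy group of $\Phi(\E)$ is $2$-divisible.

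By Proposition \ref{prop:ss} and Theorem \ref{thm:inputs}(e), every homotopy group of $\E_S$ is finitely generated over $\Zl$. Such a module has no nonzero $2$-divisible subgroup. So $\pi_\star\Phi(\E)\to\pi_\star\E_S$ is zero.
\end{proof}

\section{The Hasse map and the motivic Hasse principle}\label{sec:Hasse}

We can now prove the main result.

\begin{thm}\label{thm:Hasse}
For $0\le n\le\infty$, the map
\[
  \pi_\star\BPn{n}_\QQ\to\pi_\star\BPn{n}_\RR\times\prod_{\ell\text{ odd}}\pi_\star\BPn{n}_{\QQ_\ell}
\]
is injective. In particular, $\BPn{n}$ satisfies the motivic Hasse principle.
\end{thm}

We need two standard lemmas, valid for any motivic spectrum $\G$ over $S$. Both use continuity: $\pi_\star\G$ commutes with filtered colimits of base rings \cite[\S4.3]{CD}. The first is a specialization argument of the kind used by Suslin \cite{SuslinAC}.

\begin{lemma}\label{lem:special}
The map $\pi_\star\G_{\QQ^h_v}\to\pi_\star\G_{\QQ_v}$ is injective for every place $v$.
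\end{lemma}

\begin{proof}
A class in the kernel vanishes over some finitely generated $\QQ^h_v$-subalgebra $B\subset\QQ_v$. After inverting an element of $B$, we may assume that there is an \'etale map $\Spec B\to\mathbb{A}^m$. Since $B$ has a $\QQ_v$-point, the inverse function theorem shows that the image of its $\QQ_v$-points contains a nonempty open subset of $\QQ_v^m$. So some $\QQ_v$-point lies over a point of $\QQ^m$. Its coordinates are algebraic, so it defines a retraction $B\to\QQ^h_v$. Hence the class is zero.
\end{proof}

\begin{lemma}\label{lem:extend}
A class in $\pi_\star\G_\QQ$ that vanishes over $\QQ^h_\ell$ for all odd $\ell$ comes from $\pi_\star\G_S$.
\end{lemma}

\begin{proof}
The class comes from some $y\in\pi_\star\G_U$, where $U=\Spec\ZZ[1/2N]$ and $N$ is odd. Let $\mathcal{O}_\ell$ be the henselization of $\ZZ_{(\ell)}$. Nisnevich descent and continuity give an exact sequence
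\[
  \pi_\star\G_S\to\pi_\star\G_U\oplus\bigoplus_{\ell\mid N}\pi_\star\G_{\mathcal{O}_\ell}\to\bigoplus_{\ell\mid N}\pi_\star\G_{\QQ^h_\ell},
\]
and $(y,0)$ maps to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Hasse}]
By Lemma \ref{lem:special}, a class in the kernel vanishes over $\QQ^h_\infty$ and over $\QQ^h_\ell$ for all odd $\ell$. By Lemma \ref{lem:extend} it lifts to $S$. The lift vanishes over $\QQ^h_\infty$, so it is zero by Theorem \ref{thm:real}.
\end{proof}

\begin{rmk}
The proof applies verbatim to $\MGL_{(2)}$, and to its quotient by any subset of the $x_i$.
\end{rmk}

\section{Computations over $\QQ$ after $2$-completion}\label{sec:complete}

\subsection{The kernel of the Hasse map}

Let $\Eh_X$ be the $2$-completion of $\E_X$, and consider
\[
  \hat\lambda\colon\pi_\star\Eh_\QQ\to\prod_v\pi_\star\Eh_{\QQ_v},
\]
where $v$ runs over all places. Let $\nu$ be the $2$-adic valuation. If $t>0$ and $1\le\nu(t)\le n$, let $c(q,t)$ be the number of monomials of degree $q$ in $v_{\nu(t)},\dots,v_n$. Otherwise put $c(q,t)=0$.

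\begin{thm}\label{thm:kernel}
Let $\gamma=\gamma(q,t)$.
\begin{enumerate}
\item[(a)] In the even degree $\gamma$, the kernel of $\hat\lambda$ is $\limone\pi_{\gamma+1}(\E_\QQ/2^k)$. It is nonzero in degree $-2\alpha$ for every $n$.
\item[(b)] In the odd degree $\gamma-1$, the kernel of $\hat\lambda$ is $(\ZZ/2)^{c(q,t)}$. It is nonzero in degree $1-2\alpha$ for every $n\ge1$.
\end{enumerate}
\end{thm}

The first nonzero class in (b) can be checked directly.

\begin{ex}\label{ex:K3}
For $n\ge1$ and a field $F$ of characteristic zero we have $\pi_{1-2\alpha}\E_F\cong K_3(F)_{(2)}$, and $\rho^3v_1$ corresponds to the symbol $\{-1,-1,-1\}$. This class is nonzero in $\pi_{1-2\alpha}\Eh_\QQ$. Indeed, $\rho^3\ne0$ in $H^3(\QQ,\ZZ_2(3))$, and the only differential that could hit $\rho^3v_1$ starts in $H^0(\QQ,\ZZ_2(2))=0$. It is thus the element of order two in $K_3(\QQ)=\ZZ/48$ \cite{LS}.

The class vanishes over $\QQ_\ell$ because $H^3(\QQ_\ell,\ZZ_2(3))=0$. It vanishes over $\RR$ because $K_3(\RR;\ZZ_2)=\pi_3(ko)^\wedge_2=0$ by Suslin's theorem \cite{SuslinLF}. In $K_3(\RR)$ itself it is nonzero but infinitely divisible, which is why Theorem \ref{thm:Hasse} is unaffected.
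\end{ex}

\begin{rmk}
The proof of \cite[Theorem 5.1]{OO} lifts a local Adams differential on a power of $\tau$ by regarding that power as a class on the global $E_2$-page. For $n\ge1$ the class $\tau^2$ is not on that page, since it supports a $\rho$-Bockstein differential over $\QQ$. The classes in (a) are infinitely $2$-divisible, so the Adams spectral sequence does not detect them; compare \cite[\S7]{KW}.
\end{rmk}

We prepare for the proof. Put $\Psi(\G)=\fib(\G^\QQ\to\G^{\QQ^h_\infty})$. A homotopy group of a $2$-complete spectrum vanishes whenever the corresponding mod $2$ homotopy group does. Theorem \ref{thm:inputs} and Lemma \ref{lem:Phi} therefore give the following facts.
\begin{itemize}
\item $H^p_\Phi(\ZZ_2(t))$ is $\ZZ_2$ for $p=1$ and $t>0$, and is zero otherwise.
\item $H^p_\Psi(\ZZ_2(t))=0$ unless $p\in\{1,2\}$ and $t>0$.
\item $H^p(X,\ZZ_2(t))=0$ for $p<0$, and $H^p(\QQ_\ell,\ZZ_2(t))=0$ for $p>2$.
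\item The inclusion $\QQ^h_\infty\subset\RR$ induces isomorphisms on $H^*(-,\ZZ_2(*))$, and hence on $\pi_\star\Eh$. We use it to identify these groups.
\end{itemize}
Recall also that $H^*(\RR,\ZZ_2(*))=\ZZ_2[\rho,\tau^2]/(2\rho)$, and that $H^0(-,\ZZ_2(t))$ vanishes for $\QQ$ and $S$ when $t\ne0$.

As there is no cohomology in negative degrees, Proposition \ref{prop:ss} provides natural edge homomorphisms
\[
  e\colon\pi_{\gamma(q,t)-p}\,\Gamma(\E;\ZZ_2)\to H^p_\Gamma(\ZZ_2(t))\otimes R_q,\qquad p=0,1,
\]
for $\Gamma=(-)^X$, $\Phi$ and $\Psi$. For $p=1$, the map $e$ is bijective for $\Phi$ and $\Psi$, and injective for $X=\QQ_\ell$. We write $e_\RR$ for the case $p=0$, $X=\RR$.

For $\Gamma=\Phi$ or $\Psi$, naturality identifies the boundary map $\pi_\gamma\Eh_\RR\to\pi_{\gamma-1}\Gamma(\E;\ZZ_2)$ with $\delta e_\RR$, where
\[
  \delta\colon H^0(\RR,\ZZ_2(t))\otimes R_q\to H^1_\Gamma(\ZZ_2(t))\otimes R_q
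\]
is the boundary map in cohomology. The map $\delta$ is injective for $t>0$.

We need one computation over $\RR$, due to Hill \cite{Hill}; see also \cite[\S9]{Kylling}.

\begin{thm}\label{thm:Hill}
The odd degree homotopy groups of $\Eh_\RR$ are killed by $2$. For $t>0$, the cokernel of $e_\RR$ in degree $\gamma(q,t)$ is $(\ZZ/2)^{c(q,t)}$.
\end{thm}

In Hill's description, $\pi_\star\Eh_\RR$ is generated by $\rho$, with $2\rho=0$, and by classes detected by $\tau^{2^{n+1}}$ (if $n<\infty$) and $\tau^{2^{i+1}j}v_i$, where $0\le i\le n$ and $v_0=2$. For even $t$ the map $e_\RR$ is base change to $\CC$. The monomials counted by $c(q,t)$ are the ones it misses modulo $2$.

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
(a) Consider the Milnor sequences
\[
  0\to\limone\pi_{\gamma+1}(\E_F/2^k)\to\pi_\gamma\Eh_F\to\lim_k\pi_\gamma(\E_F/2^k)\to0.
\]
For $F=\QQ_v$ the towers consist of finite groups, so $\lim^1$ vanishes. Hence the global $\lim^1$ term lies in the kernel of $\hat\lambda$. Conversely, Lemma \ref{lem:Phi}(a) and induction on $k$ give $\pi_\gamma\Phi(\E;\ZZ/2^k)=0$. So Theorem \ref{thm:real}, and with it the proof of Theorem \ref{thm:Hasse}, holds for $\E/2^k$ in degree $\gamma$. The kernel of $\hat\lambda$ therefore maps to zero in $\lim_k\pi_\gamma(\E_\QQ/2^k)$.

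Now let $M=\pi_{-2\alpha}\E_\QQ=K_2(\QQ)_{(2)}$. This is the $2$-part of $\ZZ/2\oplus\bigoplus_\ell\FF_\ell^\times$, a sum of cyclic groups of unbounded order. The tower $\pi_{1-2\alpha}(\E_\QQ/2^k)$ maps onto the tower of torsion subgroups $M[2^k]$, whose transition maps are multiplication by $2$. The latter is a tower of countable groups that fails the Mittag-Leffler condition, so its $\lim^1$ is nonzero \cite{Gray}. Since $\lim^1$ is right exact, the kernel is nonzero.

(b) A class that vanishes over $\RR$ is the image of an element
\[
  y\in\pi_{\gamma-1}\Psi(\E;\ZZ_2)=H^1_\Psi(\ZZ_2(t))\otimes R_q.
\]
This group is zero for $t\le0$, so assume $t>0$.

We claim that $H^1(\QQ,\ZZ_2(t))$ injects into $\prod_\ell H^1(\QQ_\ell,\ZZ_2(t))$. As the groups $H^0(\QQ,\ZZ/2^k(t))$ are finite, it suffices to prove this modulo $2^k$. By Chebotarev's theorem, a locally trivial class vanishes over $\QQ(\mu_{2^k})$. It is thus inflated from $\operatorname{Gal}(\QQ(\mu_{2^k})/\QQ)$. This group equals $\operatorname{Gal}(\QQ_2(\mu_{2^k})/\QQ_2)$, and inflation is injective on $H^1$. So the class, being trivial over $\QQ_2$, is zero.

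Since $e$ is injective over each $\QQ_\ell$, the claim shows that the image of $y$ vanishes over every $\QQ_\ell$ exactly when $y$ maps to zero in $H^1(\QQ,\ZZ_2(t))\otimes R_q$. This means that $y\in\im\delta$. The image of $y$ vanishes over $\QQ$ exactly when $y\in\im(\delta e_\RR)$. As $\delta$ is injective, the kernel of $\hat\lambda$ is $\coker e_\RR$, and Theorem \ref{thm:Hill} applies. Finally, $1-2\alpha=\gamma(0,2)-1$, and $c(0,2)=1$ for $n\ge1$.
\end{proof}

\subsection{The coefficients}

We define three bigraded groups. Let $T$ be the torsion subgroup of $\pi_\star\Eh_\RR$, known from \cite{Hill}. Write $r=\operatorname{rank}R_q$ and $c=c(q,t)$. For $t>0$ put
\[
  C_{\gamma(q,t)-1}=
  \begin{cases}
   \ZZ_2^{\,r}&\text{if $t$ is odd},\\
   (\ZZ/2^{\nu(t)+3})^{c}\oplus(\ZZ/2^{\nu(t)+2})^{r-c}&\text{if $t$ is even}.
  \end{cases}
\]
Also put
\[
  D_{\gamma(q,1)-1}=\bigoplus_{\ell\text{ odd}}R_q,\qquad
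  D_{\gamma(q,t)-2}=\bigoplus_{\ell\text{ odd}}R_q/(\ell^{t-1}-1)\quad(t\ge2).
\]
In all other degrees $C$ and $D$ are zero.

\begin{thm}\label{thm:coeff}
There is an additive isomorphism
\[
  \pi_\star\Eh_\QQ\cong\ZZ_2[v_1,\dots,v_n]\oplus T\oplus C\oplus\Ext(\ZZ/2^\infty,D).
\]
\end{thm}

\begin{proof}
We first show that the first three summands make up $\pi_\star\Eh_S$. Let $\gamma=\gamma(q,t)$. Since $\Phi(\E;\ZZ_2)$ is concentrated in odd degrees, there is an exact sequence
\begin{multline}\label{eq:five}
 0\to\pi_\gamma\Eh_S\to\pi_\gamma\Eh_\RR\xrightarrow{\delta e_\RR}H^1_\Phi(\ZZ_2(t))\otimes R_q\\
 \to\pi_{\gamma-1}\Eh_S\to\pi_{\gamma-1}\Eh_\RR\to0.
\end{multline}
The middle term is $\ZZ_2\otimes R_q$ for $t>0$ and zero for $t\le0$.

The map $e_\RR$ has finite kernel and torsion-free target, so its kernel is $T_\gamma$. Its target vanishes for $t<0$. For $t=0$ it is an isomorphism onto $\ZZ_2\otimes R_q$, because motivic cohomology of a field vanishes in degrees above the weight. Thus the even part of $\pi_\star\Eh_S$ is that of $\ZZ_2[v_1,\dots,v_n]\oplus T$.

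Next, $\coker(\delta e_\RR)\cong C_{\gamma-1}$. For odd $t>0$ this holds because $H^0(\RR,\ZZ_2(t))=0$. For even $t>0$, the boundary map $H^0(\RR,\ZZ_2(t))\to H^1_\Phi(\ZZ_2(t))$ is an injection $\ZZ_2\to\ZZ_2$ with cokernel $H^1(S,\ZZ_2(t))$. This cokernel is finite, so it equals $H^0(\QQ,\QQ_2/\ZZ_2(t))=\ZZ/2^{\nu(t)+2}$. Theorem \ref{thm:Hill} now gives the stated group.

So $P=\pi_{\gamma-1}\Eh_S$ is an extension of $T_{\gamma-1}$ by $C_{\gamma-1}$. By Lemma \ref{lem:Phi}(a), the composite
\[
  H^1_\Phi(\ZZ_2(t))\otimes R_q\to P\xrightarrow{e}H^1(S,\ZZ_2(t))\otimes R_q\to H^1(S,\ZZ/2(t))\otimes R_q
\]
is injective modulo $2$. Hence $C_{\gamma-1}\cap2P=2C_{\gamma-1}$. Since $2T_{\gamma-1}=0$, every element of $T_{\gamma-1}$ then has a lift killed by $2$. Lifting a basis splits the extension.

It remains to pass to $\QQ$. By Theorem \ref{thm:inputs}(b) and (e), the cofiber of $\G\to\G^\QQ$ has motivic cohomology only for $p=1,2$. Its spectral sequence for $\G=\E$ therefore collapses, with at most one nonzero term in each degree, and its homotopy is $D$. Theorem \ref{thm:real} gives a short exact sequence
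\[
  0\to\pi_\star\E_S\to\pi_\star\E_\QQ\to D\to0.
\]
The functor $\Hom(\ZZ/2^\infty,-)$ vanishes on the outer terms. So completion amounts to applying $\Ext(\ZZ/2^\infty,-)$, and we obtain
\[
  0\to\pi_\star\Eh_S\to\pi_\star\Eh_\QQ\to\Ext(\ZZ/2^\infty,D)\to0.
\]
In odd degrees $D$ is free, so both sequences split. In even degrees, \eqref{eq:five} shows that $\pi_\gamma\Eh_S\to\pi_\gamma\Eh_\RR$ is an injection of finitely generated $\ZZ_2$-modules with torsion-free cokernel. It is therefore split. As it factors through $\pi_\gamma\Eh_\QQ$, the last sequence splits as well.
\end{proof}

\begin{rmk}
In the notation of \cite[Theorem 5.13]{OO}, the group $C$ is $C'''(n)$ and $D\otimes\ZZ_2$ is $A(n)\oplus B(n)$. Our first two summands take the place of $C'(n)$. The direct sum over the primes appears there uncompleted. Replacing it by $\Ext(\ZZ/2^\infty,D)$ is what introduces the classes of Theorem \ref{thm:kernel}(a).
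\end{rmk}

\end{document}
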